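\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\barX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OG}{\mathrm{O}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Automorphisms of an Enriques surface of Hessian type]
{A short proof of Shimada's theorem on the automorphisms of an Enriques surface of Hessian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
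Let $Y$ be the Enriques quotient of a general quartic Hessian surface.
Shimada found a finite presentation of $\Aut(Y)$ by Borcherds' method and machine computation.
We give a short proof by hand.
The generators are obtained from a pair of dual bases and the Hodge index theorem,
and the relations become Coxeter relations after a change of generators.
The same argument yields a fundamental domain for the action on the nef and big cone.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.
Let $\P^3$ be the hyperplane $x_1+\dots+x_5=0$ of $\P^4$.
By Sylvester's theorem, a general cubic surface can be written as $\sum x_i^3/c_i=0$ in $\P^3$.
Its Hessian is the quartic surface
\begin{equation}\label{eq:hess}
\barX\;\colon\;\; x_1x_2x_3x_4x_5\left(\frac{c_1}{x_1}+\dots+\frac{c_5}{x_5}\right)=0 .
\end{equation}
The only generality that we assume is the following:
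\begin{equation}\label{eq:general}
\text{the $c_i$ are non-zero and distinct, and $\textstyle\sum\pm\sqrt{c_i}\neq 0$ for all signs.}
\end{equation}
The last condition says that the cubic surface is smooth.

Let $B$ be the set of two-element subsets of $\{1,\dots,5\}$; we write $ik$ for $\{i,k\}$.
Each $\beta\in B$ gives a point and a line on $\barX$:
$$
p_\beta:=\{x_i=0 \text{ for } i\notin\beta\},\qquad
\ell_\beta:=\{x_i=0 \text{ for } i\in\beta\}.
$$
The following construction is classical; see \cite[Section~1]{DK} and \cite[Section~2]{AD}.
The singular points of $\barX$ are the $p_\beta$, and they are ordinary nodes.
On the minimal resolution $X$, which is a $K3$ surface,
we have the exceptional curves $E_\beta$ over the $p_\beta$ and the strict transforms $L_\beta$ of the $\ell_\beta$.
The substitution $x_i\mapsto c_i/x_i$ defines a fixed-point-free involution $\eps$ of $X$ with $\eps(E_\beta)=L_\beta$.
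Thus we have a double covering of an Enriques surface
$$
\pi\colon X\to Y:=X/\langle\eps\rangle .
$$

The projection $\barX\dashrightarrow\P^2$ from $p_\beta$ has degree $2$.
Its deck transformation $\iota_\beta\in\Aut(X)$ commutes with $\eps$ (Proposition~\ref{prop:iota}),
and so descends to an involution $j_\beta$ of $Y$.
Our aim is a short proof of the main theorem of Shimada \cite[Theorem~1.1]{Sh}.

\begin{theorem}\label{thm:main}
The group $\Aut(Y)$ has a presentation with the ten generators $j_\beta$ $(\beta\in B)$ and the relations
\begin{equation}\label{eq:rels}
j_{ik}^2=\id,\qquad (j_{ik}\,j_{il}\,j_{kl})^2=\id,\qquad (j_{ik}\,j_{lm})^2=\id,
\end{equation}
where $i,k,l,m$ are distinct.
The relations of the second kind correspond to the triples of nodes on a line of $\barX$,
and those of the third kind to the pairs of nodes whose joining line does not lie on $\barX$.
\end{theorem}

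\begin{remark}
In \cite{Sh}, nodes are labelled by the complements of our $\beta$.
The proof given there builds on the determination of $\Aut(X)$ by Dolgachev and Keum \cite{DK}.
It uses the Torelli theorem, an embedding of the N\'eron--Severi lattice of $X$ into an even unimodular lattice of rank $26$,
a machine computation of walls and faces, and the classification of numerically trivial automorphisms.
It also uses that $X$ has Picard number $16$ and that $\pm1$ are the only Hodge isometries of its transcendental lattice.
None of this is needed below.
\end{remark}

Let $S_Y$ be the numerical lattice of $Y$, and put $V:=S_Y\otimes\R$.
Let $u_\beta\in S_Y$ be the class of the smooth rational curve $U_\beta:=\pi(E_\beta)=\pi(L_\beta)$.
We define vectors of $V$ by
\begin{equation}\label{eq:hv}
h:=\sum_{\beta\in B}u_\beta,\qquad
v_\beta:=-u_\beta+\frac12\sum_{|\gamma\cap\beta|=1}u_\gamma .
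\end{equation}
Our proof rests on the fact that $(u_\beta)$ and $(v_\beta/2)$ are dual bases of $V$, which gives the identity
\begin{equation}\label{eq:key}
\intf{x,x}-\intf{x,h}=\frac12\sum_{\beta\in B}\intf{x,v_\beta}\,\bigl(\intf{x,u_\beta}-1\bigr).
\end{equation}
The involutions $j_\beta$ move any ample class to a class $x$ for which every term on the right is non-negative.
If $\intf{x,x}=\intf{h,h}$, the Hodge index theorem then forces $x=h$.
So it remains only to find the automorphisms that fix $h$, and these come from projective transformations of $\barX$.

We also recover \cite[Theorem~1.4]{Sh}.
Let $\PPP_Y$ be the component of $\{x\in V\mid \intf{x,x}>0\}$ that contains the ample classes,
and let $N(Y)$ be the set of nef classes in $\PPP_Y$.

\begin{theorem}\label{thm:DY}
The cone
$$
D_Y:=\{x\in\PPP_Y\mid \intf{x,u_\beta}\ge0 \text{ and } \intf{x,v_\beta}\ge0 \text{ for all }\beta\in B\}
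$$
is a fundamental domain for $\Aut(Y)$ acting on $N(Y)$.
Each of the twenty inequalities defines a wall, and $j_\beta(D_Y)$ is the mirror image of $D_Y$ in the wall defined by $v_\beta$.
\end{theorem}

The further enumerations in \cite{Sh} (elliptic fibrations, rational double points, Vinberg chambers) are not treated here.

\begin{remark}
Several ingredients are known, and are reproved here for completeness.
Proposition~\ref{prop:iota} is contained in \cite[Section~6]{DK}.
The vectors $v_\beta$, Proposition~\ref{prop:j}, and the resulting embedding of the group generated by the $j_\beta$
into the semidirect product of a Coxeter group and $\SSSS_5$ are due to Dolgachev \cite[Section~4]{D}.
According to \cite{Sh}, Mukai also knew this embedding.
The intersection numbers of the $u_\beta$ and $v_\beta$ are those of Kondo's diagram of type VI \cite{K}, and are listed in \cite{Sh} and \cite{AD}.
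Our contribution is their use through \eqref{eq:key}, together with the direct derivation of the relations.
\end{remark}

\begin{remark}
The closest computer-free arguments are those of Mukai and Ohashi \cite{MO}, for another family of Enriques surfaces,
and of Allcock and Dolgachev \cite{AD}, who describe the nef cone for all $c_i$ and determine $\Aut(Y)$ when four of the $c_i$ coincide.
As in \cite{MO}, we minimize the degree in an orbit.
Both papers use Vinberg's criterion to show that a polytope with twenty walls has finite volume,
and then control an arbitrary automorphism through the cusps of this polytope.
The identity \eqref{eq:key} replaces both steps.
It is reported in \cite[Remark~1.3]{Sh} that Mukai and Ohashi also proved the generation part of Theorem~\ref{thm:main} without a computer.
We have not seen that proof, and cannot compare it with ours.
\end{remark}

Section~\ref{sec:prelim} states the two general results that we use.
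Section~\ref{sec:hess} contains two computations with the equation \eqref{eq:hess}.
Both theorems are proved in Section~\ref{sec:Y}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
Since $Y$ is an Enriques surface, $S_Y$ has rank $10$.
By the Hodge index theorem, its intersection form has signature $(1,9)$.
Hence, for $x,y\in V$,
\begin{equation}\label{eq:hodge}
0<\intf{x,y}\le\intf{x,x}=\intf{y,y}\quad\Longrightarrow\quad x=y .
\end{equation}
Indeed, write $x=ty+z$ with $z\perp y$ and $0<t\le1$.
Then $\intf{z,z}=(1-t^2)\intf{y,y}\ge0$, so $z=0$ and $t=1$.

We let $\Aut(Y)$ act on $V$ from the left by push-forward, and use the same letter for an automorphism and its action.

\subsection{Coxeter groups}
We need the basic theorem of Tits on the geometric representation of a Coxeter group
\cite[Chapter~V, \S4, nos.~3 and~4]{B}, \cite[Sections~5.3 and~5.13]{H}.
In the case below, the bilinear form identifies this representation with its dual.

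\begin{theorem}[Tits]\label{thm:tits}
Let $V$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form.
Let $(v_\beta)$ be a basis with $\intf{v_\beta,v_\beta}=-2$ and $\intf{v_\beta,v_\gamma}\in\{0,1\}$ for $\beta\ne\gamma$.
Let $\Gamma$ be the group with generators $r_\beta$ and relations
\begin{equation}\label{eq:cox}
r_\beta^2=1,\quad
(r_\beta r_\gamma)^3=1\;\text{ if }\intf{v_\beta,v_\gamma}=1,\quad
(r_\beta r_\gamma)^2=1\;\text{ if }\intf{v_\beta,v_\gamma}=0 .
\end{equation}
Then $\Gamma$ acts on $V$, with $r_\beta$ acting as the reflection $s_\beta\colon x\mapsto x+\intf{x,v_\beta}v_\beta$.
Put $C:=\{x\in V\mid \intf{x,v_\beta}>0\text{ for all }\beta\}$.
If $w\in\Gamma$ and $w(C)\cap C\ne\emptyset$, then $w=1$.
\end{theorem}

\section{The quartic Hessian surface}\label{sec:hess}

The node $p_\beta$ lies on $\ell_\gamma$ if and only if $\beta\cap\gamma=\emptyset$.
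Two distinct lines $\ell_\beta,\ell_\gamma$ meet if and only if $|\beta\cap\gamma|=1$, and then they meet at a node.
Hence the $E_\beta$ are disjoint $(-2)$-curves, so are the $L_\beta$, and
\begin{equation}\label{eq:EL}
E_\beta\cdot L_\gamma=1\;\text{ if }\beta\cap\gamma=\emptyset,\qquad E_\beta\cdot L_\gamma=0\;\text{ otherwise.}
\end{equation}
Let $\tau_\beta\in\SSSS_5$ be the transposition of the two elements of $\beta$.

\begin{proposition}\label{prop:iota}
The involution $\iota_\beta$ commutes with $\eps$, and maps $L_\gamma$ to $L_{\tau_\beta(\gamma)}$ for every $\gamma\ne\beta$.
The curve $\iota_\beta(E_\beta)$ is neither $E_\beta$ nor $L_\beta$.
\end{proposition}

\begin{proof}
We may assume that $\beta=12$, so that the projection is $x\mapsto(x_3:x_4:x_5)$. Put
$$
s:=x_1+x_2,\qquad t:=\frac{c_1}{x_1}+\frac{c_2}{x_2},\qquad
q:=\frac{s}{t\,x_1x_2}=\frac{x_1+x_2}{c_2x_1+c_1x_2}.
$$
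The substitution $(x_1,x_2)\mapsto(c_1x_2\,q,\;c_2x_1\,q)$ preserves $s$ and $t$, and is its own inverse.
So it defines a birational involution of $\barX$ over $\P^2$.
It sends the non-constant function $z:=x_1/x_2$ to $c_1/(c_2z)$, and hence is not the identity. Therefore
$$
\iota_{12}(x)=(c_1x_2\,q:c_2x_1\,q:x_3:x_4:x_5).
$$
Since $\eps$ interchanges $s$ and $t$, both $\eps\iota_{12}$ and $\iota_{12}\eps$ send $x$ to
$$
(tx_1/s:tx_2/s:c_3/x_3:c_4/x_4:c_5/x_5).
$$

Let $k,l\in\{3,4,5\}$ be distinct.
On $\ell_{1k}$ we have $q=1/c_1$, so $\iota_{12}$ swaps the first two coordinates there.
Thus it interchanges $L_{1k}$ and $L_{2k}$.
It maps $\ell_{kl}$ onto itself, acting on the coordinate $z$ of this line by $z\mapsto c_1/(c_2z)$.

The function $z$ equals $-1$ on $E_{12}$, and hence equals $-c_1/c_2\ne-1$ on $\iota_{12}(E_{12})$.
So $\iota_{12}(E_{12})\neq E_{12}$.
Finally, the projection is invariant under $\iota_{12}$.
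It maps $E_{12}$ onto a smooth conic, the projectivized tangent cone of the node, and it maps $L_{12}$ onto a line.
So $\iota_{12}(E_{12})\ne L_{12}$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $g\in\Aut(X)$ permutes the twenty curves $E_\beta, L_\beta$, then $g\in\{\id,\eps\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:EL}, the dual graph of these curves is connected and bipartite, and $\eps$ interchanges its two parts.
Replacing $g$ by $g\eps$ if necessary, we may assume that $g$ preserves each part. We show that $g=\id$.

The plane section $x_i=0$ pulls back to $\sum_{\beta\ni i}L_\beta+\sum_{\beta\not\ni i}E_\beta$.
Summing over $i$, we see that the hyperplane class $H$ satisfies $5H=2\sum L_\beta+3\sum E_\beta$ in the torsion-free group $\operatorname{Pic}(X)$.
Hence $g$ preserves $H$, and comes from a projective transformation of $\P^3$ that preserves $\barX$ and permutes the lines $\ell_\beta$.
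It permutes the five planes $x_i=0$, since these are the planes spanned by two intersecting lines $\ell_\beta,\ell_\gamma$.
Thus $g^*x_i=\mu_ix_{\sigma(i)}$ for some $\sigma\in\SSSS_5$ and $\mu_i\in\C^\times$.
The only linear relation among the $x_i$ is $\sum x_i=0$, so the $\mu_i$ are equal, and we may take them to be $1$.

The five quartic monomials in \eqref{eq:hess} are linearly independent on $\P^3$,
because only the $i$th one is non-zero on the plane $x_i=0$.
So there is a constant $\kappa$ with $c_{\sigma(i)}=\kappa c_i$ for all $i$, and taking the product gives $\kappa^5=1$.
If $\kappa\ne1$, then the $c_i$ are the five numbers $\kappa^nc_1$ $(0\le n\le4)$.
Their square roots $\kappa^{3n}\sqrt{c_1}$ have sum zero, contrary to \eqref{eq:general}.
Hence $\kappa=1$. As the $c_i$ are distinct, $\sigma$ is the identity.
\end{proof}

\section{Geometry of the Enriques surface $Y$}\label{sec:Y}

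\subsection{Dual bases}
Since $\pi^*U_\beta=E_\beta+L_\beta$, it follows from \eqref{eq:EL} that
$\intf{u_\beta,u_\gamma}$ is $-2$ if $\beta=\gamma$, is $1$ if $\beta\cap\gamma=\emptyset$, and is $0$ if $|\beta\cap\gamma|=1$.

\begin{lemma}\label{lem:dual}
We have $\intf{v_\beta,u_\gamma}=2\delta_{\beta\gamma}$.
Hence $(u_\beta)$ and $(v_\beta)$ are bases of $V$, and every $x\in V$ satisfies
\begin{equation}\label{eq:expand}
x=\frac12\sum_{\beta}\intf{x,v_\beta}\,u_\beta=\frac12\sum_{\beta}\intf{x,u_\beta}\,v_\beta .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, it suffices to pair
$$
v_{12}=-u_{12}+\tfrac12(u_{13}+u_{14}+u_{15}+u_{23}+u_{24}+u_{25})
$$
with $u_{12}$, $u_{13}$ and $u_{34}$.
The results are $2$, $\frac12(-2+1+1)=0$ and $-1+\frac12(1+1)=0$.
The rest follows from $\dim V=10=|B|$.
\end{proof}

From \eqref{eq:hv} we now read off
\begin{equation}\label{eq:numbers}
\intf{h,u_\beta}=1,\quad \intf{h,v_\beta}=2,\quad \intf{h,h}=10,\quad
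\intf{v_\beta,v_\gamma}=
\begin{cases}
-2&\text{if }\beta=\gamma,\\
1&\text{if }|\beta\cap\gamma|=1,\\
0&\text{if }\beta\cap\gamma=\emptyset.
\end{cases}
\end{equation}
Pairing the first expansion in \eqref{eq:expand} with $x-h$ proves the identity \eqref{eq:key}.
Moreover, Theorem~\ref{thm:tits} applies to the basis $(v_\beta)$.
We keep its notation $\Gamma$, $r_\beta$, $s_\beta$, $C$, and note that $h\in C$.

\begin{lemma}\label{lem:lines}
An irreducible curve $Z\subset Y$ other than the $U_\beta$ has $\intf{h,[Z]}\ge2$.
In particular, $h$ is ample.
\end{lemma}

\begin{proof}
The numbers $\intf{[Z],u_\beta}$ are non-negative integers with sum $\intf{h,[Z]}$.
If this sum were $0$ or $1$, then \eqref{eq:expand} would give $[Z]=0$ or $[Z]=v_\beta/2$ for some $\beta$.
The first is impossible for a curve, and the second gives $\intf{[Z],[Z]}=-1/2$.
Ampleness follows from \eqref{eq:numbers} and the Nakai--Moishezon criterion.
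\end{proof}

We regard $\SSSS_5$ as a subgroup of the orthogonal group $\OG(V)$ by $\sigma(u_\beta):=u_{\sigma(\beta)}$.
Then $\sigma(v_\beta)=v_{\sigma(\beta)}$, $\sigma(h)=h$ and $\sigma(C)=C$.

\begin{proposition}\label{prop:j}
On $V$ we have $j_\beta=\tau_\beta s_\beta=s_\beta\tau_\beta$. Consequently, for all $x\in V$,
\begin{equation}\label{eq:degree}
\intf{j_\beta(x),h}=\intf{x,h}+2\intf{x,v_\beta}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:iota}, the isometry $\tau_\beta j_\beta$ fixes the nine vectors $u_\gamma$ with $\gamma\ne\beta$.
These span $v_\beta^\perp$, so $\tau_\beta j_\beta$ is the identity or $s_\beta$.
By the same proposition, $j_\beta(U_\beta)\ne U_\beta$.
Hence $\intf{j_\beta(u_\beta),u_\beta}\ge0$, and $j_\beta(u_\beta)\ne u_\beta=\tau_\beta(u_\beta)$.
Therefore $\tau_\beta j_\beta=s_\beta$.
Since $\tau_\beta$ fixes $v_\beta$, it commutes with $s_\beta$.
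Finally, $\intf{j_\beta(x),h}=\intf{s_\beta(x),h}$, which gives \eqref{eq:degree}.
\end{proof}

\subsection{Generators of $\Aut(Y)$}
Let $G\subset\Aut(Y)$ be the subgroup generated by the $j_\beta$.

\begin{proposition}\label{prop:orbit}
Every ample class in $S_Y$ of square $10$ lies in the $G$-orbit of $h$.
\end{proposition}

\begin{proof}
On the $G$-orbit of such a class, the function $\intf{\,\cdot\,,h}$ takes positive integer values.
Let $x$ be a member of the orbit at which it is minimal.
By \eqref{eq:degree}, we have $\intf{x,v_\beta}\ge0$ for all $\beta$.
Since $x$ is ample, we have $\intf{x,u_\beta}\ge1$ for all $\beta$.
Hence \eqref{eq:key} gives $\intf{x,h}\le\intf{x,x}=\intf{h,h}$, and $x=h$ by \eqref{eq:hodge}.
\end{proof}

\begin{corollary}\label{cor:gen}
The stabilizer of $h$ in $\Aut(Y)$ is trivial, and $\Aut(Y)=G$.
In particular, $\Aut(Y)$ acts faithfully on $V$.
\end{corollary}

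\begin{proof}
An automorphism that fixes $h$ permutes the $U_\beta$ by Lemma~\ref{lem:lines}.
A lift of it to the universal cover $X$ permutes the twenty curves $E_\beta,L_\beta$, and so is $\id$ or $\eps$ by Proposition~\ref{prop:rigid}.
Thus the stabilizer is trivial.
For any $g\in\Aut(Y)$, Proposition~\ref{prop:orbit} provides $g'\in G$ with $g(h)=g'(h)$, and hence $g=g'$.
\end{proof}

\subsection{Defining relations of $\Aut(Y)$}

\begin{lemma}\label{lem:twist}
Let $K$ be a group containing $\SSSS_5$, and let $a_\beta\in K$ $(\beta\in B)$ satisfy
$\sigma a_\beta\sigma^{-1}=a_{\sigma(\beta)}$ for all $\sigma\in\SSSS_5$.
Put $b_\beta:=a_\beta\tau_\beta$.
Then the $a_\beta$ satisfy the relations \eqref{eq:rels} if and only if the $b_\beta$ satisfy the relations \eqref{eq:cox}.
\end{lemma}

\begin{proof}
The elements $\tau_{12}$ and $\tau_{34}$ commute with each other and with $a_{12}$ and $a_{34}$. Hence
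$$
b_{12}^2=a_{12}^2,\qquad (b_{12}b_{34})^2=(a_{12}a_{34})^2 .
$$
Next, $b_{12}b_{23}=a_{12}a_{13}\,\rho$, where $\rho:=\tau_{12}\tau_{23}$ is the cycle $1\mapsto2\mapsto3\mapsto1$. Hence
$$
(b_{12}b_{23})^3=(a_{12}a_{13})(a_{23}a_{12})(a_{13}a_{23})\,\rho^3=(a_{12}a_{13}a_{23})^2 .
$$
The conjugates of these three identities under $\SSSS_5$ match the two sets of relations.
\end{proof}

\begin{proposition}\label{prop:rels}
Let $\widetilde G$ be the abstract group with generators $J_\beta$ $(\beta\in B)$ subject to the relations \eqref{eq:rels}.
Then $J_\beta\mapsto s_\beta\tau_\beta$ defines an injective homomorphism $\widetilde G\to\OG(V)$.
\end{proposition}

\begin{proof}
The group $\SSSS_5$ acts on $\Gamma$ and on $\widetilde G$ by permuting the generators.
We apply Lemma~\ref{lem:twist} to $a_\beta=J_\beta$ in $\widetilde G\rtimes\SSSS_5$, and to $a_\beta=s_\beta\tau_\beta$ in $\OG(V)$.
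This gives homomorphisms
$$
\Gamma\rtimes\SSSS_5\xrightarrow{\;\varphi\;}\widetilde G\rtimes\SSSS_5\xrightarrow{\;\psi\;}\OG(V),
\qquad \varphi(r_\beta)=J_\beta\tau_\beta,\quad \psi(J_\beta)=s_\beta\tau_\beta,
$$
both of which are the identity on $\SSSS_5$.
Clearly $\varphi$ is surjective and $\psi\varphi(r_\beta)=s_\beta$.
Suppose that $\psi\varphi(w\sigma)=\id$ with $w\in\Gamma$ and $\sigma\in\SSSS_5$.
Then $w$ fixes $h\in C$, so $w=1$ by Theorem~\ref{thm:tits}, and hence $\sigma=1$.
Thus $\psi\varphi$ is injective. Since $\varphi$ is surjective, $\psi$ is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Corollary~\ref{cor:gen} and Proposition~\ref{prop:j}, the action on $V$ identifies $\Aut(Y)$
with the subgroup of $\OG(V)$ generated by the $j_\beta=s_\beta\tau_\beta$.
By Proposition~\ref{prop:rels}, this subgroup has the presentation \eqref{eq:rels}.

It remains to interpret the indices.
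The line joining $p_{ik}$ and $p_{il}$ is $\ell_\gamma$, where $\gamma$ is the complement of $\{i,k,l\}$,
and the nodes on it are exactly $p_{ik},p_{il},p_{kl}$.
A general point of the line joining $p_{ik}$ and $p_{lm}$ has exactly one vanishing coordinate, and so does not satisfy \eqref{eq:hess}.
\qed

\subsection{Proof of Theorem~\ref{thm:DY}}
By \eqref{eq:expand}, a point of $D_Y$ is a non-negative combination of the curves $U_\beta$.
It meets each of them non-negatively, and so it is nef. Thus $D_Y\subset N(Y)$.

Let $x\in N(Y)$. Since $x^\perp$ is negative-definite, for each $M>0$ only finitely many $y\in S_Y$ satisfy $\intf{y,y}=10$ and $0<\intf{x,y}\le M$.
Hence $\intf{g(x),h}=\intf{x,g^{-1}(h)}$ attains its minimum at some $g\in\Aut(Y)$, and then $g(x)\in D_Y$ by \eqref{eq:degree}.

Suppose that $g\in\Aut(Y)$ and that the interiors of $D_Y$ and $g(D_Y)$ meet.
On $V$ we can write $g=w\sigma$ with $w\in\Gamma$ and $\sigma\in\SSSS_5$.
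The interior of $D_Y$ lies in $C=\sigma(C)$, so $w=1$ by Theorem~\ref{thm:tits}.
Hence $g$ fixes $h$, and $g=\id$ by Corollary~\ref{cor:gen}.

Any two distinct vectors among the $u_\beta,v_\beta$ have non-negative product.
So if $e$ is one of these twenty vectors, the point $h+\frac12\intf{h,e}e$ of $\PPP_Y$ is orthogonal to $e$ and has positive product with the other nineteen.
Hence $e$ defines a wall.
Finally, $\tau_\beta(D_Y)=D_Y$ gives $j_\beta(D_Y)=s_\beta(D_Y)$.
\qed

\begin{remark}
The $j_\beta$ generate $\Aut(Y)$ even if the $c_i$ are not distinct, provided that the rest of \eqref{eq:general} holds.
Indeed, suppose that $c_i=c_k$.
Then $\iota_{ik}$ is the transposition of $x_i$ and $x_k$, and a positive multiple of $v_{ik}$ is the class of an effective divisor \cite[Section~2]{AD}.
So in the proof of Proposition~\ref{prop:orbit}, the inequality $\intf{x,v_{ik}}\ge0$ follows from ampleness.
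The proof of Proposition~\ref{prop:rigid} shows that an automorphism fixing $h$ comes from a permutation $\sigma$ of the coordinates with $c_{\sigma(i)}=c_i$ for all $i$.
Such a permutation is a product of transpositions $\iota_{ik}$ with $c_i=c_k$.
\end{remark}

\end{document}
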